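# Preconditioned gradient descent converges globally up to the sharp RIP threshold, independently of the condition number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Fattahi and Zhang proved that preconditioned gradient descent (PrecGD) converges linearly for over-parameterized matrix sensing when started near the solution. Their initialization requires an RIP constant $\delta\lesssim1/(\kappa\sqrt{r_*})$, where $r_*$ and $\kappa$ are the rank and condition number of the ground truth. We prove that PrecGD with a polynomially small random perturbation converges linearly from every starting point whenever $\delta<1/(1+\sqrt{r_*/r})$, where $r$ is the search rank. This threshold is sharp. Saddle points cause only an additive delay, bounded independently of $\kappa$, the starting point and the accuracy. With an inexpensive shrinkage step, relative accuracy $\epsilon$ takes $O(\log(1/\epsilon)+r_*^3\log^4n)$ iterations, which is also independent of $r$. The results cover noisy measurements with unknown noise level. We also show that unmodified PrecGD converges from almost every starting point under the same threshold.

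## 1. Setting and previous results

Let $n\ge2$ and $1\le r_*\le r\le n$. The ground truth $M^\star\succeq0$ is an $n\times n$ matrix with nonzero eigenvalues $\mu_1\ge\dots\ge\mu_{r_*}$, and $\kappa=\mu_1/\mu_{r_*}$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm.

We observe $y=\mathcal AM^\star+w$. The linear map $\mathcal A$ acts on symmetric matrices and satisfies the restricted isometry property (RIP)
$$(1-\delta)\|N\|^2\le\|\mathcal AN\|^2\le(1+\delta)\|N\|^2\qquad\text{if }\operatorname{rank}N\le r+r_*.$$
For $X\in\mathbb R^{n\times r}$ define
$$f(X)=\tfrac14\|\mathcal A(XX^T)-y\|^2,\qquad G(X)=\mathcal A^*(\mathcal A(XX^T)-y),\qquad \varepsilon(X)=\|XX^T-M^\star\|.$$
Then $\nabla f(X)=GX$. PrecGD is the iteration
$$X_+=X-\alpha\nabla f(X)P^{-1},\qquad P=X^TX+\eta I.$$
Finally, put
$$\delta_*=\frac1{1+\sqrt{r_*/r}}\in[\tfrac12,1).$$

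**Local results.** The main theorem of [1] takes $w=0$ and $\eta=\|\mathcal A(XX^T)-y\|$. It gives relative accuracy $\epsilon$ in $O(\sqrt{r-r_*+1}\,\log(1/\epsilon))$ iterations, provided $\varepsilon(X_0)\lesssim\mu_{r_*}$. Spectral initialization supplies such a point when $\delta\lesssim1/(\kappa\sqrt{r_*})$. With noise, [1] needs an oracle for $\eta$ or an estimate of the variance. Later local results treat general convex losses [2], unknown variance [3], and composite losses with a different preconditioner [4].

**Special initializations.** Xu, Shen, Chi and Ma [5] use fixed damping and a small random start. They obtain a polylogarithmic iteration count if the rank-$(r_*+1)$ RIP constant is $O(r_*^{-1/2}\kappa^{-C})$. For $r=r_*$, Li and Huang [6] show that the undamped method with spectral initialization succeeds with $O(nr\kappa^2)$ Gaussian measurements. Both assumptions deteriorate with $\kappa$.

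**Arbitrary initializations.** R. Y. Zhang [7, 8] proved that $\delta<\delta_*$ is the sharp condition for the absence of spurious second-order points. The iteration bounds derived from this in [8] are polynomial in $1/\epsilon$.

Under a strict saddle assumption, [2] runs perturbed PrecGD with fixed damping until it enters the local region. The stationarity tolerance of this phase must shrink with $\mu_{r_*}$, so its iteration bound grows polynomially with $\kappa$.

Outside the class of factored gradient methods, T. Zhang [9] proves global convergence of projected gradient descent for $\delta<\delta_*$. That method computes a rank-$r$ truncation of a full matrix at every step.

To my knowledge, no earlier guarantee for a factored gradient method combines an arbitrary start, a constant RIP bound, and a linear-convergence iteration count independent of $\kappa$.

## 2. Results

We allow two damping rules. Each has an associated noise level $\nu$, which the algorithms do not need to know.

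| Rule | $\eta(X)$ | $\nu$ |
|---|---|---|
| Residual, as in [1] | $\Vert\mathcal A(XX^T)-y\Vert$ | $2\Vert w\Vert$ |
| Spectral | $\Vert G(X)\Vert_{\rm op}$ | $\sqrt{r+r_*}\,\Vert\mathcal A^*w\Vert_{\rm op}$ |

If $\eta(X)=0$, then $X$ is a global minimizer and the algorithms stay there. Otherwise write
$$\|D\|_P=\|DP^{1/2}\|,\qquad g=\|\nabla f(X)P^{-1/2}\|.$$

**Algorithm I (perturbed PrecGD).** At each iteration draw a fresh $\Xi$ uniformly from the unit Frobenius ball of $\mathbb R^{n\times r}$, and set
$$X_+=X-\alpha\left(\nabla f(X)P^{-1}+\sigma\eta\,\Xi P^{-1/2}\right).\tag{1}$$

**Algorithm II (with shrinkage).** Take a singular value decomposition $X=\sum_{i=1}^r\sqrt{\lambda_i}\,u_iv_i^T$ with $\lambda_1\ge\dots\ge\lambda_r$. Let $t_i$ be the point of $[0,\lambda_i]$ nearest to $\frac12u_i^TGu_i$, and put
$$X^\circ=\sum_i\sqrt{\lambda_i-t_i}\,u_iv_i^T.$$
If $f(X)-f(X^\circ)\ge\zeta(\eta^2+g^2)$, set $X_+=X^\circ$. Otherwise use (1).

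For $\lambda_i>0$ we have $u_i^TGu_i=u_i^T\nabla f(X)v_i/\sqrt{\lambda_i}$. With the residual rule, an iteration therefore costs one gradient, at most two loss values, and $O(nr^2)$ further operations. The spectral rule also needs the largest absolute eigenvalue of $G$.

Fix $\theta\in(0,1)$, $0<\alpha\le1/25$ and $0<\zeta\le10^{-5}\theta^2$. This range of $\alpha$ includes the step sizes in the main theorem of [1]. Throughout, $c,C,\sigma_0$ denote positive constants depending **only on $\theta,\alpha,\zeta$**, and $c,C$ may change from line to line.

**Theorem 1.** Run either algorithm with either damping rule and $0<\sigma\le\min\{\sigma_0,n^{-2}\}$. Put $\ell=\log(1/\sigma)$. Let $\omega=\sqrt r$ for Algorithm I and $\omega=1$ for Algorithm II. Let $\hat X_k$ have the smallest loss among $X_0,\dots,X_k$.

(i) Suppose $\delta\le\delta_*-\theta$. For every $X_0$, with probability at least $1-\sigma$, for all $k\ge0$,
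$$\varepsilon(\hat X_k)\le C\,e^{-c(k-k_0)_+/\omega}\,\varepsilon(X_0)+C\nu,\tag{2}$$
where
$$k_0=C\,r_*^2\,\min\{r_*,\log(2\kappa r_*)\}\,\ell^4 .$$
If $w=0$, then (2) also holds for $X_k$ itself.

(ii) Suppose only that $\delta\le1-\theta$, and that $\varepsilon(X_0)\le c\mu_{r_*}$. Then (2) holds surely with $k_0=0$, and $\sigma=0$ is allowed. For Algorithm I one may take $\omega=\sqrt{r-r_*+1}$.

Part (i) removes the initialization requirement of [1], and with it all dependence on $\kappa$. Algorithm II also removes the factor $\sqrt{r-r_*+1}$ from the rates in [1, 2].

**Gaussian measurements.** Let $(\mathcal AN)_i=\langle A_i,N\rangle/\sqrt m$ for $m$ independent standard Gaussian matrices $A_i$, and let $w\sim\mathcal N(0,s^2I/m)$ be independent of them. If $m\ge Cnr$, then with probability at least $1-Ce^{-cn}$ we have $\delta\le1/4$ and $\|\mathcal A^*w\|_{\rm op}\le Cs\sqrt{n/m}$ [11].

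Take $\theta=1/4$ and $\sigma=\min\{\sigma_0,n^{-2}\}$. With high probability, Algorithm II with the spectral rule then gives
$$\varepsilon(\hat X_k)^2\le\epsilon^2\varepsilon(X_0)^2+C\frac{s^2nr}{m}\qquad\text{after}\qquad k=O\big(\log(1/\epsilon)+r_*^3\log^4n\big)$$
iterations. The last term is the minimax rate for rank-$r$ matrices [11]. The corresponding bound in [1], with oracle damping, is larger by a factor of order $\sqrt{r-r_*+1}\,\log n$.

The next theorem concerns exactly the algorithm of [1].

**Theorem 2.** Let $w=0$ and $\delta<\delta_*$. For Lebesgue-almost every $X_0$, unperturbed PrecGD with the residual rule satisfies $X_kX_k^T\to M^\star$, eventually at the linear rate of Theorem 1(ii).

**Proposition 3 (sharpness).** The following hold with $w=0$.

(a) For all $r\ge r_*$ and $\delta\in(\delta_*,1)$, there is an instance and a nonempty open set of starting points from which both algorithms keep $\varepsilon$ bounded away from zero, for all sufficiently small $\sigma\ge0$.

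(b) The factor $\sqrt{r-r_*+1}$ is necessary for unperturbed PrecGD with the residual rule.

(c) Unperturbed PrecGD with spectral initialization can fail when $\delta=1/\kappa$.

**Limitations.** I do not claim that $k_0$ is optimal. Under its own assumptions, [5] has no delay polynomial in $r_*$, and its RIP order does not depend on $r$. Theorem 2 does not bound the time at which the linear rate begins.

**Plan of the proof.** In the norm $\|\cdot\|_P$, the loss is smooth at scale $\eta$ with absolute constants. We prove a strict saddle property in this same norm, so halving the error has a cost independent of $M^\star$'s eigenvalues. We then show that slow progress can occur at only $O(r_*)$ dyadic values of the error, however widely those eigenvalues are spread.

## 3. Basic estimates

In Sections 3–6 we assume $\delta\le1-\theta$, which holds in both parts of Theorem 1. Write $E=XX^T-M^\star$.

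Splitting a symmetric matrix into two orthogonal pieces of rank at most $r$ gives the first bound below. Testing against matrices $uu^T$ gives the second:
$$\|\mathcal AN\|\le2\|N\|\quad(\operatorname{rank}N\le2r),\qquad\|\mathcal A^*z\|_{\rm op}\le\sqrt2\|z\|.\tag{3}$$
Consequently, for both damping rules,
$$\|G\|_{\rm op}\le2\eta,\qquad\eta\le2\varepsilon+\nu,\tag{4}$$
$$\max\big\{|\eta(X)-\eta(X')|,\ \|G(X)-G(X')\|_{\rm op}\big\}\le3\|XX^T-X'X'^T\|.\tag{5}$$
Also, $|\langle\mathcal A^*w,N\rangle|\le\nu\|N\|$ whenever $\operatorname{rank}N\le r+r_*$.

Call $X$ **active** if $\theta\varepsilon>4\nu$. Define
$$F(X)=f(X)-\tfrac14\|w\|^2=\tfrac14\|\mathcal AE\|^2-\tfrac12\langle\mathcal A^*w,E\rangle.$$
Then
$$\tfrac\theta8\varepsilon^2\le F\le\varepsilon^2\ \text{ at active points},\qquad F\le C\nu^2\ \text{ at inactive points}.\tag{6}$$

Let $\mathcal V=\operatorname{range}X+\operatorname{range}M^\star$. The symmetric matrices with range in $\mathcal V$ form a linear space on which RIP holds. On this space the symmetric bilinear form $\langle\mathcal AN,\mathcal AN'\rangle-\langle N,N'\rangle$ has norm at most $\delta$. Hence, for active $X$ and every such $N$,
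$$|\langle G-E,N\rangle|\le(\delta+\theta/4)\,\varepsilon\|N\|.\tag{7}$$
In particular, at active points,
$$\langle G,E\rangle\ge\tfrac34\theta\varepsilon^2,\qquad0<\eta\le3\varepsilon.\tag{8}$$

**Lemma 4 (descent).** If $\eta>0$ and $0\le\sigma\le1$, the step $D=X_+-X$ in (1) satisfies
$$f(X_+)\le f(X)-\tfrac\alpha2g^2-\|D\|_P^2+\sigma^2\eta^2.$$

*Proof.* Put $\Gamma=GXP^{-1/2}$ and $Y=\Gamma+\sigma\eta\Xi$. Then $D=-\alpha YP^{-1/2}$ and $\|D\|_P=\alpha\|Y\|$. By (4), $\|Y\|_{\rm op}\le3\eta$, so
$$\|DD^T\|=\alpha^2\|YP^{-1}Y^T\|\le3\alpha\|D\|_P.$$
Note that $\|D\|_P^2=\|XD^T\|^2+\eta\|D\|^2$. Thus $N=X_+X_+^T-XX^T$ has $\|N\|\le3\|D\|_P$, and its rank is at most $2r$. By (3) and (4),
$$f(X_+)-f(X)=\langle GX,D\rangle+\tfrac12\langle G,DD^T\rangle+\tfrac14\|\mathcal AN\|^2\le\langle GX,D\rangle+10\|D\|_P^2.$$
Finally,
$$\langle GX,D\rangle=-\alpha\langle\Gamma,Y\rangle=-\tfrac\alpha2g^2-\tfrac1{2\alpha}\|D\|_P^2+\tfrac\alpha2\sigma^2\eta^2\|\Xi\|^2,$$
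and $1/(2\alpha)\ge11$. ∎

Use the singular value decomposition from Algorithm II, and let $R_q=\sum_{i>q}\lambda_iu_iu_i^T$. Note that
$$g^2=\sum_i\frac{\lambda_i}{\lambda_i+\eta}\|Gu_i\|^2.\tag{9}$$
Call an active point **fast** if either $g^2\ge\theta^2\varepsilon^2/512$, or for some $q$,
$$\|R_q\|\le2\varepsilon\quad\text{and}\quad\langle G,R_q\rangle\ge\theta\varepsilon^2/8.\tag{10}$$

**Lemma 5 (one-step progress).** Every iteration of either algorithm decreases $f$ by at least $cg^2-\sigma^2\eta^2$. At a fast point, $g>0$ and the decrease is at least $c\varepsilon^2/\omega$.

*Proof.* The first claim follows from Lemma 4 and the acceptance test. At active points $\sigma^2\eta^2\le9\sigma_0n^{-2}\varepsilon^2$, and this term is absorbed by taking $\sigma_0$ small. It remains to treat case (10).

By (9), Cauchy–Schwarz and $\eta\le3\varepsilon$,
$$\langle G,R_q\rangle\le g\Big(\sum_{i>q}\lambda_i(\lambda_i+\eta)\Big)^{1/2}\le g\,\varepsilon\,(4+6\sqrt{r-q})^{1/2}.$$
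Therefore
$$g^2\ge c\varepsilon^2/\sqrt{r-q+1}.\tag{11}$$
This proves $g>0$ and the claim for Algorithm I.

For Algorithm II, RIP gives
$$f(X)-f(X^\circ)\ge\tfrac12\sum_i(t_i\,u_i^TGu_i-t_i^2).$$
The chosen $t_i$ maximize the right side over $\prod_i[0,\lambda_i]$. Compare them with the choice $t_i=\theta\lambda_i/64$ for $i>q$ and $t_i=0$ otherwise. By (10),
$$f(X)-f(X^\circ)\ge\theta^2\varepsilon^2/2048.$$
If $X^\circ$ is accepted, we are done. If it is rejected, then
$$\zeta g^2\ge\theta^2\varepsilon^2/2048-9\zeta\varepsilon^2\ge\theta^2\varepsilon^2/4096,$$
and the first claim applies. ∎

## 4. The landscape in the damped norm

As in [1], we split the spectrum of $XX^T$. Set $\lambda_0=\mu_0=\infty$. For an index $0\le q\le r$ with $\lambda_q>0$, define
$$\Pi=I-\sum_{i\le q}u_iu_i^T,\qquad B=\Pi M^\star\Pi,\qquad E_1=E-\Pi E\Pi.$$
Then
$$E=E_1+R_q-B,\qquad\varepsilon^2=\|E_1\|^2+\|R_q-B\|^2.\tag{12}$$
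The matrices $E_1,R_q,B$ have range in $\mathcal V$, and $B\succeq0$ has rank at most $r_*$. Since $\|G-\Pi G\Pi\|^2\le2\sum_{i\le q}\|Gu_i\|^2$, equation (9) gives
$$\langle G,E_1\rangle\le\varepsilon g\sqrt{2(1+\eta/\lambda_q)}.\tag{13}$$

### 4.1 Most error scales are fast

Put $\beta=\theta/100$. Call $s>0$ **separated** if there is $0\le q\le r_*$ with
$$\mu_q\ge s/\beta\qquad\text{and}\qquad\sum_{j>q}\mu_j^2\le\beta^2s^2.$$

**Lemma 6.** If $X$ is active and $\varepsilon(X)$ is separated, then $X$ is fast.

*Proof.* Take $q$ from the definition. Write $M^\star=M_1+M_2$, where $M_1$ carries the top $q$ eigenvalues, so that $\|M_2\|\le\beta\varepsilon$. Weyl's inequality gives $\lambda_q\ge\varepsilon$. The Eckart–Young theorem gives
$$\|R_q\|\le\|XX^T-M_1\|\le2\varepsilon.$$
Hence $\Pi M_1=\Pi(M_1-XX^T)+R_q$ has norm at most $4\varepsilon$. With $M_1^\dagger$ the pseudoinverse,
$$\|B\|\le\|(\Pi M_1)M_1^\dagger(M_1\Pi)\|+\|M_2\|\le17\beta\varepsilon.$$
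By (7), $|\langle G,B\rangle|\le2\varepsilon\|B\|\le\theta\varepsilon^2/2$. Equations (8) and (12) now give
$$\langle G,E_1\rangle+\langle G,R_q\rangle\ge\theta\varepsilon^2/4.$$
If the second term is at least $\theta\varepsilon^2/8$, then (10) holds with this $q$. Otherwise the first term is, and (13) with $\eta/\lambda_q\le3$ gives $g^2\ge\theta^2\varepsilon^2/512$. ∎

### 4.2 A strict saddle property at every scale

The threshold $\delta_*$ and the use of rank-one escape directions come from [7, 8]. The quantitative result of [8] is stated in the undamped norm $\|DX^T\|$. We need lower bounds on the gradient or the negative curvature relative to the larger norm $\|D\|_P$, including when $X$ is nearly singular. We first prove directly the inequality responsible for the threshold.

**Lemma 7.** Suppose $\lambda:=\lambda_r>0$ and take $q=r$. Let $K$ be the positive part of $B-(1+\delta_*)\lambda I$. Then $\|E_1-K\|\ge\delta_*\varepsilon$.

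*Proof.* Write $d=\delta_*$, so that $d^2/(1-d)^2=r/r_*$. Let $U=[u_1,\dots,u_r]$ and $\Lambda=\operatorname{diag}(\lambda_i)$. Factor $M^\star=YY^T$ with $Y\in\mathbb R^{n\times r_*}$, rotated so that $Y^T\Pi Y=\operatorname{diag}(b_1,\dots,b_{r_*})$. The nonzero $b_j$ are the nonzero eigenvalues of $B$.

Put $Y_1=U^TY$ and $s_j=(Y_1^TY_1)_{jj}$. Then
$$\|E_1\|^2=\|\Lambda-Y_1Y_1^T\|^2+2\sum_jb_js_j.$$
The eigenvalues of $Y_1Y_1^T$ are those of $Y_1^TY_1$ together with $r-r_*$ zeros. Apply the Hoffman–Wielandt inequality, and then Jensen's inequality for the convex function $s\mapsto(\lambda-s)_+^2$. This gives
$$\|\Lambda-Y_1Y_1^T\|^2\ge(r-r_*)\lambda^2+\sum_j(\lambda-s_j)_+^2.$$
For $b\ge0$, the minimum of $(\lambda-s)_+^2+2bs$ over $s\ge0$ is $\lambda^2-(\lambda-b)_+^2$. Therefore
$$\|E_1\|^2\ge r\lambda^2-\sum_j(\lambda-b_j)_+^2.$$

Since $\varepsilon^2=\|E_1\|^2+\sum_jb_j^2$ and $\langle E_1,K\rangle=0$, we obtain
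$$\|E_1-K\|^2-d^2\varepsilon^2\ge\sum_{j=1}^{r_*}\Big[(1-d^2)\frac r{r_*}\lambda^2-\varphi(b_j)\Big],$$
where
$$\varphi(b)=d^2b^2-(b-(1+d)\lambda)_+^2+(1-d^2)(\lambda-b)_+^2.$$
On $[\lambda,\infty)$, the maximum of $\varphi$ is attained at $b=\lambda/(1-d)$ and equals $(1-d^2)(r/r_*)\lambda^2$. On $[0,\lambda]$, the function $\varphi$ is convex and $\varphi(0)=(1-d^2)\lambda^2$, so the same upper bound holds. Every summand is therefore nonnegative. ∎

**Lemma 8 (strict saddle property).** Suppose $\delta\le\delta_*-\theta$ and $X$ is active. Put
$$\tau=\frac{\theta\varepsilon}{30\sqrt{r_*}},\qquad\gamma=\frac{\tau}{3\eta}.$$
At least one of the following holds:

(a) $X$ is fast.

(b) $g^2\ge c\varepsilon^2/\sqrt{r_*}$.

(c) $\gamma\le1$, and some $D\ne0$ satisfies $\nabla^2f(X)[D,D]\le-\gamma\|D\|_P^2$.

*Proof.* Let $q$ be the number of indices $i\ge1$ with $\lambda_i\ge\tau$. If $\langle G,E_1\rangle\ge\theta\varepsilon^2/8$, then (13) gives (b). So assume that $\langle G,E_1\rangle<\theta\varepsilon^2/8$ and that $X$ is not fast.

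The Hessian is
$$\nabla^2f(X)[D,D]=\langle G,DD^T\rangle+\tfrac12\|\mathcal A(XD^T+DX^T)\|^2.\tag{14}$$
For a unit vector $z$ and $D=zv_r^T$, RIP gives
$$\nabla^2f(X)[D,D]\le z^TGz+(1+\delta)\big(1+\langle z,u_r\rangle^2\big)\lambda_r.\tag{15}$$
We will find $z$ for which the right side is at most $-\tau$.

*Case $q<r$.* Eckart–Young gives $\sum_{i>r_*}\lambda_i^2\le\varepsilon^2$. Hence $\|R_q\|^2\le r_*\tau^2+\varepsilon^2\le4\varepsilon^2$. Since $X$ is not fast, $\langle G,R_q\rangle<\theta\varepsilon^2/8$. By (8) and (12),
$$\langle G,B\rangle\le-\theta\varepsilon^2/2,\qquad\operatorname{tr}B\le\sqrt{r_*}\,\|B\|\le3\sqrt{r_*}\,\varepsilon.$$
Some unit eigenvector $z$ of $B$ therefore has $z^TGz\le-5\tau$. Since $\lambda_r<\tau$, the right side of (15) is at most $-\tau$.

*Case $q=r$.* Take $K$ from Lemma 7 and put $N=E_1-K$. Its range lies in $\mathcal V$, and
$$\langle E,N\rangle=\|N\|^2+(1+\delta_*)\lambda_r\operatorname{tr}K.$$
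By (7), Lemma 7 and $\delta_*\ge1/2$,
$$\langle G,E_1\rangle-\langle G+(1+\delta_*)\lambda_rI,K\rangle\ge\|N\|\big(\|N\|-(\delta+\theta/4)\varepsilon\big)\ge\tfrac38\theta\varepsilon^2.$$
Thus $\langle G+(1+\delta_*)\lambda_rI,K\rangle\le-\theta\varepsilon^2/4$, while $\operatorname{tr}K\le\sqrt{r_*}\,\varepsilon$. Some unit eigenvector $z$ in the range of $K$ therefore satisfies $z^TGz+(1+\delta_*)\lambda_r\le-\tau$. This $z$ is orthogonal to $u_r$, so the right side of (15) is again at most $-\tau$.

In both cases $\lambda_r+\tau\le-z^TGz\le2\eta$. Hence $\gamma\le1$ and $\|D\|_P^2=\lambda_r+\eta\le3\eta$, which proves (c). ∎

## 5. Escaping a saddle

We adapt the coupling and "improve or localize" arguments of Jin et al. [10]. We work in coordinates in which every Lipschitz constant is independent of the singular values of $X$.

**Lemma 9.** Start either algorithm at an active point $X_0$ satisfying Lemma 8(c), and write $\varepsilon_0=\varepsilon(X_0)$. There is a stopping time $j$ with $1\le j\le C\sqrt{r_*}\,\ell$ such that, with probability at least $1-\sigma^4$,
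$$f(X_j)\le f(X_0)-\frac{c\,j\,\varepsilon_0^2}{r_*^2\ell^4}.\tag{16}$$
Moreover, $f(X_i)\le f(X_0)+\varepsilon_0^2$ surely for all $i\le j$.

*Proof.* Let $\eta_0,\tau,\gamma$ be the values at $X_0$, and set
$$T=1+\Big\lceil\frac{14\ell}{\alpha\gamma}\Big\rceil.$$
By (8), $T\le C\ell/\gamma\le C\sqrt{r_*}\,\ell$. Both algorithms commute with the scaling $(X,y)\mapsto(X/\sqrt s,\,y/s)$, so we may assume $\eta_0=1$.

**Step 1: coordinates.** Let $S=P(X_0)^{-1/2}$, so that $\|S\|_{\rm op}\le1$ and $\|X_0S\|_{\rm op}\le1$. Write $X=X_0+ZS$ and define
$$\phi(Z)=f(X),\qquad Q(Z)=SP(X)S,\qquad J(Z)=\eta(X)P(X)^{-1/2}S^{-1}.$$
Then $Q(0)=J(0)=I$, and (1) becomes
$$Z_+=Z-\alpha\nabla\phi(Z)Q(Z)^{-1}-\alpha\sigma\,\Xi J(Z).\tag{17}$$

Let $\|Z\|,\|Z'\|\le1/32$ and $h=\|Z-Z'\|$. Primes denote values at $Z'$. We have $\|XS\|_{\rm op},\|X'S\|_{\rm op}\le2$ and $\|XS-X'S\|\le h$. Also,
$$XX^T-X'X'^T=(Z-Z')(XS)^T+(X'S)(Z-Z')^T$$
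has norm at most $4h$. By (5), $\eta$ and $G$ change by at most $12h$, the latter in operator norm.

Since $Q=(XS)^T(XS)+\eta S^2$, it follows that
$$\|Q-Q'\|_{\rm op}\le16h,\qquad\tfrac12I\preceq Q\preceq2I,\qquad\tfrac12\le\eta\le2.\tag{18}$$
By (14),
$$\nabla^2\phi(Z)[V,V]=\langle G,VS^2V^T\rangle+\tfrac12\|\mathcal A(XSV^T+V(XS)^T)\|^2.$$
Together with (3) and (4), this gives
$$\|\nabla^2\phi(Z)-\nabla^2\phi(Z')\|_{\rm op}\le44h,\qquad\|H\|_{\rm op}\le10,\quad\text{where }H=\nabla^2\phi(0).\tag{19}$$

We also need
$$\|J-J'\|\le C\sqrt r\,h.\tag{20}$$
To prove this, let $Y=Y_t=((1-t)P+tP')^{1/2}$ for $t\in[0,1]$. By (18), $\|Y^{-1}S^{-1}\|_{\rm op}\le\sqrt2$. Differentiation gives $Y\dot Y+\dot YY=P'-P$. In an eigenbasis of $Y$ with eigenvalues $y_a$,
$$(Y^{-1}\dot Y)_{ab}=\frac{(P'-P)_{ab}}{y_a(y_a+y_b)}.$$
Consequently,
$$\|Y^{-1}\dot Y\|\le\|Y^{-1}(P'-P)Y^{-1}\|\le2\|Q'-Q\|\le32\sqrt r\,h.$$
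Now integrate $\frac d{dt}(Y^{-1}S^{-1})=-(Y^{-1}\dot Y)(Y^{-1}S^{-1})$ and use $|\eta-\eta'|\le12h$. This proves (20).

**Step 2: Algorithm I leaves a small ball.** Put $\rho=1/(3C_1T)$, where $C_1\ge11$ is a constant specified below. Since $r\le n\le\sigma^{-1/2}$, we have $\sigma\sqrt r\,T\le C\sqrt\sigma\,\ell$. Thus $\sigma\sqrt r\le\rho$ when $\sigma_0$ is small.

Call a run of (17) from $Z_0=0$ *stuck* if $\|Z_i\|\le\rho$ for all $i\le T$. We show that this has probability at most $\sigma^4$.

The operator $\mathcal L=I-\alpha H$ is positive definite by (19). By Lemma 8(c), its largest eigenvalue $a$ satisfies $a\ge1+\alpha\gamma$. Let $V$ be a corresponding unit eigenvector.

Fix $\Xi_1,\dots,\Xi_{T-1}$. Suppose that the runs with first perturbations $\Xi_0$ and $\Xi_0+sV$ are both stuck. Their difference $\Delta_i=Z_i-Z_i'$ satisfies $\Delta_1=\alpha\sigma sV$. The first step shows that $\|\nabla\phi(0)\|\le\rho/\alpha+\sigma$. By (19), $\|\nabla\phi\|\le C\rho$ throughout the ball of radius $\rho$.

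For $Z,Z'$ in this ball and $\Delta=Z-Z'$,
$$\begin{aligned}\nabla\phi(Z)Q^{-1}-\nabla\phi(Z')Q'^{-1}-H\Delta={}&\big(\nabla\phi(Z)-\nabla\phi(Z')-H\Delta\big)Q^{-1}\\&+(H\Delta)(Q^{-1}-I)+\nabla\phi(Z')(Q^{-1}-Q'^{-1}).\end{aligned}$$
Each term on the right has norm at most $C\rho\|\Delta\|$, by (18) and (19). The difference of the perturbation terms in (17) obeys the same bound, by (20) and $\sigma\sqrt r\le\rho$. These constants do not depend on $\rho$ or $T$. We can therefore choose $C_1$ so that
$$\|\Delta_{i+1}-\mathcal L\Delta_i\|\le C_1\rho\|\Delta_i\|=\frac{\|\Delta_i\|}{3T}\qquad(1\le i<T).$$
Induction gives
$$\|\Delta_T-\mathcal L^{T-1}\Delta_1\|\le\Big[\big(a+\tfrac1{3T}\big)^{T-1}-a^{T-1}\Big]\|\Delta_1\|\le\tfrac12a^{T-1}\|\Delta_1\|.$$
Our choice of $T$ ensures $a^{T-1}\ge\sigma^{-7}$. Hence
$$1\ge\|\Delta_T\|\ge\tfrac12\alpha\sigma^{-6}|s|,$$
so $|s|\le\sigma^5$ when $\sigma_0\le\alpha/2$.

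The set of stuck values of $\Xi_0$ thus meets each line parallel to $V$ in a set of length at most $\sigma^5$. The ratio of the volumes of the unit balls in dimensions $nr-1$ and $nr$ is at most $\sqrt{nr}$. By Fubini's theorem, a run is stuck with probability at most $\sqrt{nr}\,\sigma^5\le\sigma^4$.

**Step 3: the loss decreases.** Let $j$ be the first positive index at which $\|Z_j\|>\rho$, or $X_j$ was produced by shrinkage, or $j=T$. The two algorithms coincide until the first shrinkage step. So with probability at least $1-\sigma^4$, one of the first two events occurs at time $j$.

All steps up to time $j$ start in the ball of radius $\rho$. By (18), the perturbation terms in Lemma 4 total at most $4T\sigma^2$.

- If the last step is a shrinkage step, it decreases $f$ by at least $\zeta/4$.
- If there is no shrinkage step and $\|Z_j\|>\rho$, then (18) and Cauchy–Schwarz give
$$\sum_{i<j}\|X_{i+1}-X_i\|_{P(X_i)}^2\ge\tfrac12\sum_{i<j}\|Z_{i+1}-Z_i\|^2\ge\frac{\rho^2}{2T}.$$

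In either case the total decrease is at least $c/T^3-4T\sigma^2$. Since $T^4\sigma^2\le Cn^2\ell^4\sigma^2\le C\sigma\ell^4$, the second term is absorbed for small $\sigma_0$. Undoing the scaling, the decrease is at least
$$\frac{c\eta_0^2}{T^3}\ge\frac{cj\eta_0^2}{T^4}\ge\frac{cj\tau^4}{\eta_0^2\ell^4}\ge\frac{cj\varepsilon_0^2}{r_*^2\ell^4}.$$
This proves (16). The last assertion follows from $4T\sigma^2\eta_0^2\le\varepsilon_0^2$. ∎

## 6. Proof of Theorem 1

**Part (i).** Divide the run into consecutive blocks, according to the point $X$ at which each block starts.

- If $X$ is inactive, stop the construction.
- If $X$ is fast, take one iteration. This is a *fast block*.
- Otherwise, if Lemma 8(b) holds, take one iteration. If it does not, run until the stopping time of Lemma 9. These are *slow blocks*.

A block from Lemma 9 *fails* if (16) is false. We also stop the construction at the first failure.

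By Lemma 5 and (6), a fast block multiplies $F$ by at most $1-c/\omega$. By Lemmas 5 and 9, a non-failing slow block of length $j$ starting at $X$ decreases $F$ by at least
$$\frac{c\,j\,F(X)}{r_*^2\ell^4}.\tag{21}$$
In particular, $F$ decreases along the starting points of the blocks.

*Few levels contain slow blocks.* Say that a block has level $i\in\mathbb Z$ if its starting point satisfies $4^{i-1}<F\le4^i$. By (6), that point has $c2^i\le\varepsilon\le C2^i$. Define
$$\psi(s)=\sum_{j=1}^{r_*}\min\{\mu_j/s,\ s/\mu_j\}^2.$$
If $\psi(s)\le\beta^2$, then $s$ is separated: take $q$ to be the number of eigenvalues $\mu_j\ge s$. By Lemma 6, every slow block therefore starts with $\psi(\varepsilon)>\beta^2$. Since $\psi(ts)\le\max\{t,1/t\}^2\psi(s)$, its level satisfies $\psi(2^i)\ge c$.

We have two bounds on $\psi$, the first obtained by summing geometric series:
$$\sum_{i\in\mathbb Z}\psi(2^i)\le\tfrac83r_*,\qquad\psi(s)\le r_*\min\{\mu_1/s,\ s/\mu_{r_*}\}^2.$$
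Hence at most $C\min\{r_*,\log(2\kappa r_*)\}$ levels contain slow blocks.

*Each such level takes bounded time.* Consider the non-failing slow blocks of level $i$. All but the last of them together decrease $F$ by at most $4^i$. By (21), their total length is at most $Cr_*^2\ell^4$. The last has length at most $C\sqrt{r_*}\,\ell$. Summing over levels, all non-failing slow blocks have total length at most $k_0$.

*Failure is unlikely.* It follows that at most $k_0+1$ slow blocks are ever started. Given the past, each fails with probability at most $\sigma^4$. For small $\sigma_0$, the probability of any failure is at most
$$(k_0+1)\sigma^4\le Cn^3\ell^4\sigma^4\le C\ell^4\sigma^{5/2}\le\sigma.$$

*Conclusion.* Assume there is no failure, and fix $k$. If the construction has reached an inactive point by time $k$, then $F(\hat X_k)\le C\nu^2$. Otherwise let $k'\le k$ be the start of the current block. At least $(k-k_0)_+$ fast blocks have been completed by time $k'$, so
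$$F(\hat X_k)\le F(X_{k'})\le e^{-c(k-k_0)_+/\omega}\varepsilon(X_0)^2.$$
By (6) and the definition of an active point, every $X$ satisfies $\varepsilon^2\le\max\{8F/\theta,\,16\nu^2/\theta^2\}$. This proves (2).

If $w=0$, an inactive point is an exact solution and the algorithm stays there. Within a block, Lemma 9 and (6) give $F(X_k)\le CF(X_{k'})$. Thus (2) also holds for $X_k$.

**Part (ii).** Every $s\le\beta\mu_{r_*}$ is separated with $q=r_*$. Suppose $\varepsilon(X_0)\le\sqrt{\theta/8}\,\beta\mu_{r_*}$. By (6), Lemmas 5 and 6, and induction, every iterate before the first inactive one has $\varepsilon\le\beta\mu_{r_*}$ and is fast. These lemmas need only $\delta\le1-\theta$, and they allow $\sigma=0$.

There are no slow blocks, so the concluding argument above applies with $k_0=0$. For Algorithm I, use (11) with $q=r_*$ to get $\omega=\sqrt{r-r_*+1}$. ∎

## 7. Proof of Theorem 2

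We follow the saddle-avoidance strategy of Lee et al. [14], using two published results.

- **[12, Theorem 3.2].** Let $f$ be real analytic. A bounded sequence converges if, for some $c'>0$ and all $k$, it satisfies $f(X_k)-f(X_{k+1})\ge c'\|\nabla f(X_k)\|\|X_{k+1}-X_k\|$, and if $f(X_{k+1})=f(X_k)$ implies $X_{k+1}=X_k$.
- **The center-stable manifold theorem [13, Theorem III.7].** Suppose the derivative of a $C^1$ local diffeomorphism at a fixed point has an eigenvalue of modulus greater than one. Then the fixed point has a neighborhood such that the points whose forward orbits remain in it form a null set.

Take $\theta=\delta_*-\delta$. Let $\Phi$ be the PrecGD map, which is analytic on $\Omega=\{f>0\}$. The complement $\{X:XX^T=M^\star\}$ is a compact manifold of codimension $(n-r_*)r+r_*(r_*+1)/2\ge2$. Hence $\Omega$ is connected.

At $X=0$, the derivative of $\Phi$ is $V\mapsto(I-\alpha G/\eta)V$, which is invertible by (4). The analytic function $\det D\Phi$ therefore vanishes only on a null set. It follows that preimages of null sets under $\Phi$ are null.

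Consider a run with $f(X_k)\not\to0$. By Lemma 4 and RIP, the iterates are bounded and $\eta(X_k)$ is bounded away from zero. The eigenvalues of $P(X_k)$ therefore lie in a compact subinterval of $(0,\infty)$. Lemma 4 now gives the hypotheses of the first result, and also $\sum_kg(X_k)^2<\infty$. Thus $X_k$ converges to a critical point $X_\infty\in\Omega$.

At $X_\infty$ we have $g=0$, so Lemmas 5 and 8 show that alternative (c) holds. By (17) and (19), $D\Phi(X_\infty)$ is similar to $I-\alpha H$. This operator is invertible and has an eigenvalue greater than one.

Countably many of the neighborhoods from the second result cover all such critical points. The run eventually stays in one of them. Therefore $X_0$ belongs to a fixed countable union of iterated preimages of null sets, which is null. For every other $X_0$ we have $\varepsilon(X_k)\to0$, and Theorem 1(ii) eventually applies. ∎

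## 8. Proof of Proposition 3

**(a)** We use a variant of the counterexamples in [7, 8]. Let $n=r+r_*$, $d=\delta_*$ and $b=1/(1-d)$. Set
$$\bar X=\begin{bmatrix}I_r\\0\end{bmatrix},\qquad M^\star=0\oplus bI_{r_*},\qquad\bar E=I_r\oplus(-bI_{r_*}),\qquad\bar G=0\oplus\big(-(1+d)I_{r_*}\big).$$
The identities $r=r_*d^2b^2$ and $b-1-d=d^2b$ give $\|\bar G-\bar E\|=d\|\bar E\|$.

Let $\mathcal T$ be the plane spanned by $I_r\oplus0$ and $0\oplus I_{r_*}$. Let $\mathcal R$ be the reflection of $\mathcal T$ that sends $\bar E$ to $(\bar G-\bar E)/d$. Define $\mathcal H=I+d\mathcal R$ on $\mathcal T$ and $\mathcal H=(1+\delta)I$ on $\mathcal T^\perp$. Then $\mathcal A=\mathcal H^{1/2}$ satisfies RIP with constant $\delta$ at every rank.

We have $G(\bar X)=\bar G$, so $\nabla f(\bar X)=0$. For $D$ with top block $D_1$ and bottom block $D_2$, (14) gives
$$\nabla^2f(\bar X)[D,D]\ge\tfrac{1-\delta}2\|D_1+D_1^T\|^2+(\delta-d)\|D_2\|^2.$$
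The Hessian is thus positive definite normal to the compact critical orbit $\mathcal O=\{\bar XO:O^TO=I_r\}$. By Taylor expansion, on a small tubular neighborhood $\mathcal U$ of $\mathcal O$, the three quantities
$$e(X)=f(X)-f(\bar X),\qquad\operatorname{dist}(X,\mathcal O)^2,\qquad g(X)^2$$
are comparable. The constants $c',C'$ below may depend on the instance.

On $\mathcal U$, either kind of step has length at most $C'(g+\sigma)$. For shrinkage this follows from $t_i\le\|Gu_i\|$, equation (9), and the fact that each $\lambda_i$ is close to one. Lemma 5 gives
$$e(X_+)\le(1-c')e(X)+C'\sigma^2.$$
Hence, for small $e_0>0$ and all sufficiently small $\sigma$, the open set $\{X\in\mathcal U:e(X)<e_0\}$ is invariant. On this set $\varepsilon$ is bounded away from zero.

For the remaining parts, write an unperturbed step as
$$X_+=\big(I-\alpha G(XX^T+\eta I)^{-1}\big)X.\tag{22}$$

**(b)** Let $r>r_*$ and let $\mathcal A$ be the identity. Take $XX^T=M^\star+\lambda\Pi'$, where $\Pi'$ projects onto an $(r-r_*)$-dimensional subspace of $\ker M^\star$. Then $\eta=\lambda\sqrt{r-r_*}$. By (22), each step preserves this form and multiplies $\lambda$, and hence $\varepsilon$, by exactly
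$$\Big(1-\frac{\alpha}{1+\sqrt{r-r_*}}\Big)^2.$$

**(c)** Let $n=r=r_*=2$ and $M^\star=\operatorname{diag}(1,\delta)$. Choose $\mathcal A$ with $\|\mathcal AN\|^2=\|N\|^2-2\delta N_{11}N_{22}$. Its RIP constant is $\delta=1/\kappa$, and $\mathcal A^*y=\operatorname{diag}(1-\delta^2,0)$. Spectral initialization factors this matrix, so $X_0$ has rank one. By (22), the rank never increases. Therefore $\varepsilon(X_k)\ge\delta$ for all $k$. ∎
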